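\documentclass[pra,twocolumn,nofootinbib,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Single-Site Fluorescence Imaging Arbitrarily Far Below the Optical Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum gas microscopes infer the occupation of a lattice from
overlapping images of single atoms. The best present algorithms
operate at an optical resolution of about two lattice periods, and
their fidelity is known only from benchmarks. Here we prove that, for
independent emitters and diffraction-limited optics, single-site
imaging is possible at every ratio of resolution to lattice period,
and we determine how its cost in photons scales. We construct a
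filter that recovers an arbitrary configuration of $M$ sites in one
sweep across a single image. If the objective transmits a small
fraction $\rho$ of the Brillouin zone, then $e^{[3+o(1)]/\rho}\ln M$
photons per atom suffice to identify all sites correctly with high
probability. Conversely, in large samples every quantum measurement
of the collected light requires $e^{[\ln4-o(1)]/\rho}\ln M$ photons
per atom. An ordinary camera therefore reaches the optimal dependence
on the system size, and the optimal exponent to within a factor of
2.2. Rules that classify a site from a fixed patch of the image need
a photon number growing at least as $\sqrt M$. As an application, we
bound the reconstruction bias in the thermometry of a Mott insulator
at arbitrarily low temperature.
\end{abstract}

\maketitle

Site-resolved fluorescence imaging gives access to the individual
particles of a strongly correlated gas
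\cite{Bakr:2009,Bakr:2010,Sherson:2010,Gross:2021}. In the experiment
of Sherson et al.\ \cite{Sherson:2010}, the parity of the atom number
was reconstructed on each site of a Mott insulator, and one such
picture gave the temperature and entropy of the cloud. About 5000
photons were collected per atom, and the algorithm reached a fidelity
of 99.5\% on simulated images. The ratio $\beta$ of the Rayleigh
resolution to the lattice period was 1.3. Larger values of $\beta$
are desirable, since short periods enhance tunneling and dipolar
couplings, while small apertures permit wide fields of view. This
raises the question of how far $\beta$ can be increased, and at what
cost.

Reconstruction methods have advanced considerably since then.
Conventional deconvolution deteriorates for $\beta\gtrsim2$
\cite{LaRooij:2023}, whereas a neural network has reached fidelities
of about 96\% or better at $\beta=2.2$ \cite{Impertro:2023}. Cheneau
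and co-workers derived the optimal linear estimator
\cite{Cheneau:2025} and improved on it with the ``mikado'' strategy,
which fixes the clearest sites first and then re-estimates the others
\cite{Cheneau:2026}. This strategy has been used in an experiment at
$\beta\approx2$ \cite{Subwavelength:2026}. None of these works bounds
the probability of a wrong reconstruction for arbitrary $\beta$. Here
we give such a bound, for an algorithm whose running time is linear
in the number of sites. We also prove that no measurement of the
fluorescence has a better scaling, apart from a constant factor in
the exponent. The work is analytical and involves no data or
simulations.

Related questions have been studied outside atomic physics. In one
dimension, distinct binary sequences remain a finite distance apart
after any low-pass filter, however long they are
\cite{Mazo:1988,Borwein:1997}. The closest two-dimensional statement
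known to us is a bound for polynomials with coefficients $0,\pm1$
\cite{Krishnamurthy:2019,Sun:2022}. It weakens with the size of the
array and gives no fast decoder. Recovery theorems also exist for
sparse positive sources \cite{Morgenshtern:2016}, for binary
sequences behind a first-order filter \cite{Sarangi:2023}, and for
binary images with a few accurately known Fourier coefficients
\cite{Levinson:2021}. They do not cover dense, arbitrarily large
arrays with shot noise. Maximum-likelihood detection offers no
obvious remedy, since in two dimensions it is NP-hard in general
\cite{Ordentlich:2011}.

We consider a square of $M=L^2$ sites $j=(x,y)$ with occupations
$n_j\in\{0,1\}$, as left by light-induced pair loss. All sites
outside the square are empty. Lengths are measured in lattice periods
$a$. The atoms are pinned and emit independently, and each
contributes a Poissonian number of photons with mean $N$. We allow a
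uniform background of $bN$ counts per unit cell, with $b$ fixed. An
objective of numerical aperture NA has an Airy point spread function
(PSF) $h$, which transmits only spatial frequencies $|k|<\kappa$. We
write
\begin{equation}
 \kappa=\frac{4\pi\,{\rm NA}\,a}{\lambda},\qquad
 \rho=\frac{\kappa^2}{4\pi}\simeq\frac{4.68}{\beta^2},
\end{equation}
where $\lambda$ is the imaging wavelength. For $\kappa\le\pi$, $\rho$
is the transmitted fraction of the Brillouin zone. We assume
$\kappa\le2\pi$ ($\beta\gtrsim1.22$), which includes the value
$\kappa=5.8$ of Ref.~\cite{Sherson:2010}. The symbol $o(1)$ denotes
terms that vanish as $\rho\to0$ and do not depend on $M$ or on the
error probability.

The problem changes character for $\kappa\le\sqrt2\pi$
($\beta\gtrsim1.73$), when the corner of the Brillouin zone is lost.
The two checkerboard patterns of an infinite lattice then have
identical images, and in a finite sample only the edge distinguishes
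them. Consider any rule that classifies a site from the counts within
a fixed distance $R$. To treat the central site of both checkerboards
correctly with probability $3/4$, it needs
\begin{equation}\label{eq:local}
 N\ge c\,\sqrt M/R^2 ,
\end{equation}
where $c>0$ depends only on $\kappa$ (see Supplementary Information).
This applies to deconvolution with a finite kernel and to
convolutional networks with a fixed receptive field.

We therefore carry information inwards from the edge, using the
principle of decision feedback from communication and optical storage
\cite{Salz:1973,Heanue:1996}. The sites are visited row by row, in
order of increasing $y$ and, within a row, increasing $x$. For each
site $i$ we weight the photons by a real function $f$ of their
position $r$,
\begin{equation}
 S_i=\frac1N\sum_{\rm photons}f(r-i).
\end{equation}
An atom at $i+j$ adds $g(j)=\int f(r)h(r-j)\,d^2r$ to the mean of
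$S_i$. Let $P$ be a set of offsets $j$ that point to earlier sites.
We subtract the light of the atoms already found there and form
\begin{equation}\label{eq:rule}
 D_i=S_i-\sum_{j\in P}g(j)\tilde n_{i+j}
 -\frac12\sum_{j\notin P}g(j)-b\!\int\! f .
\end{equation}
The reconstructed occupation is $\tilde n_i=1$ if $D_i>0$ and
$\tilde n_i=0$ otherwise, with $\tilde n=0$ outside the sample. The
relevant property of the filter is its margin
\begin{equation}\label{eq:margin}
 \eta=g(0)-\sum_{j\notin P,\;j\ne0}|g(j)| .
\end{equation}
If $\eta>0$, no arrangement of the remaining atoms can outweigh the
atom under examination. We show in Methods that all $M$ sites are
then correct with probability at least $1-\delta$ whenever
\begin{align}
 N&\ge K_+\ln(2M/\delta),\label{eq:upper}\\
 K_+&=\frac{8(1+b)\|f\|_2^2}{\eta^2}+\frac{4\|f\|_\infty}{3\eta}.
 \label{eq:K}
\end{align}
This holds for every configuration, and hence for every many-body
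state regardless of its correlations.

The difficulty is to obtain a positive margin, because $g$ contains
only wavelengths longer than $2\pi/\kappa$ and must nevertheless drop
within one lattice period. Our main result is that this can always be
done. For every $0<\kappa\le2\pi$ there is a filter with $\eta>0$,
and these filters satisfy
\begin{equation}\label{eq:main}
 K_+\le\exp\left[\frac{3+o(1)}{\rho}\right].
\end{equation}
The idea is to place the examined site on the steep flank of a large
lobe of $g$ that covers only sites already known. Within the current
row, this requires a lobe of height $e^{O(1/\kappa)}$. Suppressing
its response in all later rows raises the height to
$e^{O(1/\kappa^2)}$. The logarithm of the spectrum of our row filter
is bounded by a semicircle, which matches the chords of the circular
passband and lets us use its whole area (see Methods). The filter can
be restricted to finitely many pixels and $P$ to finitely many
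offsets, both independent of $M$. At fixed $\kappa$, the sweep thus
takes $O(M)$ operations.

Mode sorting can outperform a camera in other problems below the
Rayleigh limit \cite{Tsang:2016}, so one may ask whether it avoids
the exponential cost. It does not. For every sufficiently small
$\rho$ there are numbers $K_-$ and $M_0$, depending only on $\rho$,
with the following property. If $M\ge M_0$ and $\delta\le1/2$, any
quantum measurement of the collected photons that identifies every
configuration with probability at least $1-\delta$ requires
\begin{equation}\label{eq:lower}
 N\ge K_-\ln\frac{M}{M_0\delta},\quad
 K_-\ge\exp\left[\frac{\ln4-o(1)}{\rho}\right].
\end{equation}
The proof is given in the Supplementary Information. The exponent is
the one suggested by Shannon's counting argument \cite{Shannon:1949},
in which $\rho M$ Fourier components have to carry $M$ bits. The
bound is not an artifact of exceptional configurations. With a larger
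$M_0$, which then depends on the filling, it also holds for
independently occupied sites at any uniform filling strictly between
0 and 1.

Equations~(\ref{eq:upper}), (\ref{eq:main}) and (\ref{eq:lower}) fix
the photon cost of an error-free image of a large sample as
$e^{\Theta(\beta^2)}\ln(M/\delta)$. For large $\beta$ the exponent
lies between $0.29\beta^2$ and $0.65\beta^2$. They also settle the
scale of the smallest contrast between two configurations. Let
$\hat e(k)=\sum_j(n_j-n_j')e^{-ik\cdot j}$. Our proofs give
\begin{equation}\label{eq:contrast}
 e^{-[3/2+o(1)]/\rho}\le\inf_{n\ne n'}\max_{|k|\le\kappa}|\hat e(k)|
 \le e^{-[\ln2-o(1)]/\rho},
\end{equation}
where the infimum includes samples of all sizes. In this notation,
the lower bound of Refs.~\cite{Krishnamurthy:2019,Sun:2022} reads
$M^{-O(1/\rho)}$.

The error bound carries over to thermometry. Any estimate of
temperature or entropy made from $\tilde n$ equals the one made from
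the true parities, except with probability $\delta$. At the center of
the first Mott plateau, for zero tunneling and on-site interaction
$U$, the atom number $\nu$ has weight $z^{(\nu-1)^2}$ with
$z=e^{-U/2k_BT}$ \cite{Sherson:2010}. The defect probability is close
to $2z$, and exceeds $z$ for $k_BT\le0.2U$. At the lowest temperature
of Ref.~\cite{Sherson:2010} it is about 0.2\%, already comparable to
the reconstruction error quoted there. Setting $\delta=z/100$ in
Eq.~(\ref{eq:upper}), we find that
\begin{equation}
 N\ge K_+\left[\ln(200M)+\frac{U}{2k_BT}\right]
\end{equation}
keeps the reconstruction bias of this probability below 1\% of its
value. Although the defects become exponentially rare, a photon
number linear in $1/T$ suffices at every resolution.

Finally, we discuss the range of validity. We have not evaluated the
$o(1)$ terms, and we do not claim that the sweep needs fewer photons
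than the mikado strategy on typical images at $\beta\approx2$. The
PSF and the lattice position are assumed to be known. Independent
fluctuations of the atomic brightness are tolerated, but the
amplitude for which we prove this falls exponentially with $1/\rho$
(see Methods). Loss, hopping and collective scattering are not part
of the model. Equation~(\ref{eq:lower}) does not restrict schemes
that address atoms selectively or expand the lattice before imaging
\cite{Su:2025}.

In summary, we have shown that diffraction sets no smallest lattice
period for single-site detection of independent emitters. It imposes
a photon cost that is exponential in the number of sites per
resolution area and logarithmic in the size of the sample. The exact
coefficient of $1/\rho$, between $\ln4$ and 3, remains open. For a
given pixel grid and set $P$, minimizing Eq.~(\ref{eq:K}) is a convex
problem once the filter is normalized by $\eta\ge1$. It would be
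interesting to solve this problem for measured PSFs, and to combine
the resulting error bounds with the adaptive ordering of
Ref.~\cite{Cheneau:2026}.

\section*{Methods}

{\bf Imaging model.} We use scalar diffraction theory. A photon from
site $j$ is in the state $\psi_j(q)\propto e^{-iq\cdot j}$,
normalized on the pupil $|q|\le\kappa/2$. Its position on the camera
has density $h(r-j)$, where
\begin{equation}
 h(r)=\frac{J_1(\kappa|r|/2)^2}{\pi|r|^2},\qquad
 |\langle\psi_i|\psi_j\rangle|^2=\frac{h(i-j)}{h(0)} .
\end{equation}
The transfer function $\tau(k)=\int h(r)e^{-ik\cdot r}d^2r$ equals
$(2/\pi)(\arccos v-v\sqrt{1-v^2})$ for $v=|k|/\kappa<1$ and vanishes
otherwise. Poisson summation gives
\begin{align}
 \sum_{j\in\ZZ^2}h(r-j)&=1 &&(\kappa\le2\pi),\label{eq:flat}\\
 \sum_{j\in\ZZ^2}(-1)^{x+y}h(r-j)&=0 &&(\kappa\le\sqrt2\pi).
 \label{eq:checker}
\end{align}
The counts form a Poisson process of intensity
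$N[\sum_jn_jh(r-j)+b]$. By Eq.~(\ref{eq:flat}), this is at most
$N(1+b)$. The same identity gives $\|g\|_1\le\|f\|_1$ and, with
Jensen's inequality, $\|g\|_2\le\|f\|_2$.

{\bf Error probability of the sweep.} Let $f$ be bounded and
integrable, and let $\zeta_i=S_i-\langle S_i\rangle$. These variables
do not depend on the decisions. If all sites before $i$ are correct,
then
\begin{equation}
 D_i=\sum_{j\notin P}g(j)\left(n_{i+j}-\tfrac12\right)+\zeta_i .
\end{equation}
By Eq.~(\ref{eq:margin}), the sum has the sign of $n_i-\frac12$ and a
modulus of at least $\eta/2$. By induction, the whole image is
correct if $|\zeta_i|<\eta/2$ for all $i$. Bernstein's inequality for
Poisson processes \cite{Reynaud:2003} states that
\begin{equation}
 \Pr(|\zeta_i|\ge t)\le
 2\exp\left[\frac{-Nt^2}{2(1+b)\|f\|_2^2+\frac23t\|f\|_\infty}\right].
\end{equation}
Taking $t=\eta/2$ and summing over the sites bounds the failure
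probability by $2Me^{-N/K_+}$. This proves Eq.~(\ref{eq:upper}).

Suppose now that atom $j$ has brightness $N(1+\xi_j)$, with
independent $\xi_j$ of mean zero and $|\xi_j|\le\sigma\le1$. This
adds $\sum_jg(j)n_{i+j}\xi_{i+j}$ to $D_i$. We allot $\eta/4$ to this
term and $\eta/4$ to the shot noise, whose intensity is at most
doubled. Hoeffding's and Bernstein's inequalities bound the failure
probability by
\begin{equation}
 2M\left[e^{-\eta^2/(32\sigma^2\|f\|_2^2)}+e^{-N/8K_+}\right].
\end{equation}
This is at most $\delta$ if both $N$ and $\sigma^{-2}$ exceed
$8K_+\ln(4M/\delta)$.

{\bf Filter for a single row.} Fix $0<\eps<1/4$ and define the radii
$\kappa_\nu=[1-(5-\nu)\eps]\kappa$ for $\nu=1,\dots,4$. We take
$\kappa$ small, depending on $\eps$. The symbol $\lesssim$ denotes an
inequality up to a factor $C\kappa^{-C}$, where $C$ depends only on
$\eps$ and $b$.

We first need a band-limited sequence whose value at 0 exceeds the
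sum of its moduli at all positive integers. Polynomials with this
kind of dominance were used in Ref.~\cite{Borwein:1999}. We obtain it
from the edge of a Kaiser-Bessel window \cite{Lewitt:1990}. The
average of $e^{ip\cdot t}$ over $t$ in the five-dimensional unit ball
is $\Lambda(p\cdot p)$, where $\Lambda$ is the entire function given
by
\begin{equation}\label{eq:Lambda}
 \Lambda(v^2)=15\,\frac{(3-v^2)\sin v-3v\cos v}{v^5},\quad\Lambda(0)=1.
\end{equation}
By analytic continuation, this also holds for complex $p$. We define
\begin{equation}
 u(x)=\Lambda(\kappa_1^2x^2+12x).
\end{equation}
Then $u$ is real and, for small $\kappa$ (see Supplementary
Information),
\begin{equation}\label{eq:row}
 u(0)=1,\qquad\sum_{x\ge1}|u(x)|\le0.9 .
\end{equation}

To find the spectrum of $u$, put $\alpha=6/\kappa_1$ and
$p=(\kappa_1x+\alpha,-i\alpha,0,0,0)$, so that
$p\cdot p=\kappa_1^2x^2+12x$. Slicing the ball at $t_1=s$ gives
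\begin{align}
 u(x)&=\int_{-1}^1w(s)\,e^{i(\kappa_1x+\alpha)s}\,ds,\\
 w(s)&=\tfrac{15}{16}(1-s^2)^2\,\Phi\big(\alpha\sqrt{1-s^2}\big).
\end{align}
Here $\Phi(v)$ is the average of $e^{vt_1}$ over the four-dimensional
unit ball, and $|\Phi|,|\Phi'|\le e^v$ for $v\ge0$. Extended by zero,
$w$ is continuously differentiable, with
$|w|,|w'|\le(4+\alpha)e^{\alpha\sqrt{1-s^2}}$ on $[-1,1]$. For
$|k_x|\le\pi$ we have
\begin{equation}
 \hat u(k_x)=\sum_xu(x)e^{-ik_xx}
 =\frac{2\pi}{\kappa_1}\,w\Big(\frac{k_x}{\kappa_1}\Big)
 e^{i\alpha k_x/\kappa_1}.
\end{equation}
Thus $\hat u$ vanishes for $|k_x|\ge\kappa_1$, and otherwise
\begin{equation}\label{eq:semi}
 |\hat u|,\ |\hat u'|\lesssim
 \exp\left[\frac{\alpha}{\kappa_1}\sqrt{\kappa_1^2-k_x^2}\right].
\end{equation}

{\bf Extension to the plane.} We now use half-plane factorization, as
in the prediction theory of Helson and Lowdenslager
\cite{Helson:1958}. Choose smooth radial functions $W$ and $\chi$
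with values in $[0,1]$, each a fixed profile in $k/\kappa$. Let $W=1$
for $|k|\le\kappa_2$ and $W=0$ for $|k|\ge\kappa_3$. Let $\chi=1$ for
$|k|\le\kappa_3$ and $\chi=0$ for $|k|\ge\kappa_4$. We regard both as
periodic functions on the Brillouin zone.

In the expansion $W=\sum_yW_y(k_x)e^{-ik_yy}$, the coefficients are
real and even in $y$ and in $k_x$. We define
\begin{equation}
 H=2\sum_{y<0}W_y(k_x)e^{-ik_yy},\qquad G=\hat u\,e^{AH},
\end{equation}
with $A=\pi\alpha/\kappa_1=6\pi/\kappa_1^2$. The series of $e^{AH}$
consists of the constant 1 and terms with $y<0$. The coefficients of
$G=\sum_jG_je^{-ik\cdot j}$ therefore obey
\begin{equation}\label{eq:causal}
 G_{(x,0)}=u(x),\qquad G_{(x,y)}=0\quad(y>0).
\end{equation}
They are real, since $G(-k)=G(k)^*$.

Next we show that $G$ is nearly band-limited. We have
${\rm Re}\,H=W-W_0$, where $W_0$ is the average of $W$ over $k_y$.
For $|k_x|\le\kappa_1$,
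\begin{equation}
 \pi W_0\ge\sqrt{\kappa_2^2-k_x^2}\ge\sqrt{\kappa_1^2-k_x^2}+\eps\kappa .
\end{equation}
The factor $e^{-AW_0}$ thus cancels the exponential in
Eq.~(\ref{eq:semi}) and leaves at most $e^{-\eps\alpha}$. Let
$\partial$ stand for any of the operators $1$, $\partial_{k_x}$,
$\partial_{k_y}$ and $\partial_{k_x}\partial_{k_y}$. Three
integrations by parts give $|W_y|,|W_y'|\lesssim|y|^{-3}$ for
$y\ne0$, so $|\partial H|\lesssim1$. Consequently
\begin{equation}\label{eq:Gbound}
 |\partial G|\lesssim e^{AW-\eps\alpha}.
\end{equation}
The remainder $Z=(1-\chi)G$ is supported where $W=0$, so that
$|\partial Z|\lesssim e^{-\eps\alpha}$. The Cauchy-Schwarz inequality
and Parseval's identity yield
\begin{align}
 \sum_j|Z_j|&\le C\Big[\sum_j(1+x^2)(1+y^2)|Z_j|^2\Big]^{1/2}\nonumber\\
 &\lesssim e^{-6\eps/\kappa}.\label{eq:sobolev}
\end{align}
This tends to zero with $\kappa$.

Let $g(j)=G_j-Z_j$ be the coefficients of $\chi G$. They are summable
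by the same Cauchy-Schwarz argument. If $P$ contains all earlier
offsets, Eqs.~(\ref{eq:row}), (\ref{eq:causal}) and
(\ref{eq:sobolev}) give $\eta\ge0.09$ for small $\kappa$. This
response is produced by the real filter
\begin{equation}\label{eq:filter}
 f(r)=\int_{|k|\le\kappa_4}\frac{\chi(k)G(k)}{\tau(k)}\,
 e^{ik\cdot r}\frac{d^2k}{(2\pi)^2}.
\end{equation}
On this disk, $\tau$ exceeds a positive constant that depends only on
$\eps$. Equation~(\ref{eq:Gbound}) then gives
$\|f\|_2,\|f\|_\infty\lesssim e^A$, and
\begin{equation}
 K_+\lesssim e^{2A}=\exp\left[\frac{3}{(1-4\eps)^2\rho}\right].
\end{equation}
Since $\eps$ is arbitrary, Eq.~(\ref{eq:main}) follows. For larger
$\kappa\le2\pi$ we keep the function $\chi G$ built for one small
cutoff and insert the actual $\tau$ in Eq.~(\ref{eq:filter}). This
leaves $g$ and $\eta$ unchanged and gives a finite $K_+$.

{\bf Finite pixels and finite feedback.} The filter
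(\ref{eq:filter}) is integrable. Indeed, $\chi G$ restricted to the
central zone is the transform of the integrable function
$\sum_jg(j)\phi(r-j)$, where $\phi$ has a smooth transform that
equals 1 for $|k|\le\kappa_4$ and 0 for $|k|\ge\pi$. By Wiener's
lemma \cite{Reiter:2000}, $1/\tau$ agrees with the transform of an
integrable function on any compact set where $\tau\ne0$. Hence $f$ is
a convolution of two integrable functions.

We may therefore approximate $f$ in $L^1$ by averaging it over small
square pixels, commensurate with the lattice, and keeping finitely
many of them. Neither step increases $\|f\|_2$ or $\|f\|_\infty$.
Because $\|g\|_1\le\|f\|_1$, the change of $\eta$ can be made
arbitrarily small. The same is true when distant offsets are removed
from $P$, since $g$ is summable. We can thus retain $\eta\ge0.05$ and
Eq.~(\ref{eq:main}), with a number of operations per site that does
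not depend on $M$.

\section*{Supplementary Information}

{\bf Margin of the row filter.} Equation~(\ref{eq:Lambda}) implies
$|\Lambda(t)|\le15\,t^{-3/2}(1+3/t+9/t^2)^{1/2}$ for $t>0$. This
bound decreases with $t$, and $\kappa_1^2x^2+12x\ge12x$. By dominated
convergence, $\sum_{x\ge1}|u(x)|$ tends to
$\sum_{x\ge1}|\Lambda(12x)|$ as $\kappa\to0$. For $x\ge4$ the bound
is below $0.3727\,x^{-3/2}$, and convexity gives
$\sum_{x\ge4}x^{-3/2}\le2/\sqrt{3.5}$. Evaluating the first three
terms directly, we obtain the following upper bounds:

\begin{center}
\begin{tabular}{|c|c|}
 \hline
 $x$ & contribution to $\sum_x|\Lambda(12x)|$\\
 \hline
 1 & 0.383\\
 2 & 0.096\\
 3 & 0.016\\
 $\ge4$ & 0.399\\
 \hline
\end{tabular}
\end{center}

\noindent Their sum is $0.894<0.9$, which proves Eq.~(\ref{eq:row}).

{\bf Rules with a fixed window.} Let $R\ge1$ and $L\ge8R$, and fill
the sample with either checkerboard. By Eq.~(\ref{eq:checker}), the
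two intensities differ by at most $N\sum_jh(r-j)$, where the sum runs
over the sites outside the sample. If $r$ is within $R$ of a central
site, these sites are at least $L/4$ away. Since $h(r)=O(|r|^{-3})$,
the difference is $O(N/L)$. The total variation distance between two
Poisson processes is at most the integrated modulus of the difference
of their intensities, which is $O(NR^2/L)$ in the window. Success
with probability $3/4$ for both patterns requires a distance of at
least $1/2$. This proves Eq.~(\ref{eq:local}).

{\bf Two configurations with nearly equal images.} Fix $\eps>0$, take
$\kappa$ small, and set
\begin{equation}
 m=\lfloor2\pi/\kappa\rfloor,\quad
 \ell=m\lceil\kappa^{-3}\rceil,\quad
 \ell'=(1+\eps)\ell .
\end{equation}
Consider an $\ell\times\ell$ block of sites with
$|x|,|y|\le\ell/2$. We reserve the sublattice $m\ZZ^2$ for later use,
which leaves $V=\ell^2(1-m^{-2})$ free sites.

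We sample the transform $\hat n(k)$ of a pattern on the free sites on
the grid $(2\pi/\ell')\ZZ^2$. The disk $|k|\le(1+\eps)\kappa$
contains
\begin{equation}
 Q=[1+o(1)](1+\eps)^4\rho\ell^2
\end{equation}
grid points. Since $\hat n(-k)=\hat n(k)^*$, these samples amount to
$Q$ real numbers in $[-\ell^2,\ell^2]$. Divide this range into
intervals of length $3\ell^22^{-V/Q}$. For small $\kappa$, the number
of cells is at most $(\frac23\,2^{V/Q}+1)^Q<2^V$. Two distinct
patterns $n,n'$ therefore share a cell. Their difference satisfies
$|\hat e|\lesssim2^{-V/Q}$ at all grid points of the disk.

To extend this bound between the grid points, let
$p=\lceil\kappa^{-2}\rceil$. Convolve the indicator of
$[-\ell'/2,\ell'/2]$ with $p$ normalized boxes of width $\eps\ell/p$.
The resulting window $\omega(x)$ equals 1 for $|x|\le\ell/2$ and 0
for $|x|\ge\ell'-\ell/2$. The $\ell'$-periodization of
$\omega(x)e^{-ik_xx}$ thus equals $e^{-ik_xx}$ on the block.
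Expanding it in a Fourier series, in both coordinates, gives
\begin{align}
 \hat e(k)&=\sum_{k'}s(k_x-k_x')\,s(k_y-k_y')\,\hat e(k'),\\
 s(q)&=\sinc(q\ell'/2)\,[\sinc(q/q_0)]^p .
\end{align}
Here $k'$ runs over the whole grid, $\sinc v=(\sin v)/v$, and
$q_0=2p/(\eps\ell)=O(\kappa^2)$.

We have $|s(q)|\le\min[1,(q_0/|q|)^p]$. The sum of $|s|$ over any
shifted one-dimensional grid is therefore $\lesssim1$. For
$q_1\ge q_0$, the part with $|q|\ge q_1$ is at most
$2(1+\ell'q_1)(q_0/q_1)^p$. If $|k|\le\kappa$ and $k'$ lies outside
the sampled disk, one component of $k-k'$ exceeds
$q_1=\eps\kappa/\sqrt2$ in modulus. Using $|\hat e(k')|\le\ell^2$ for
these points, we find
\begin{equation}
 \Delta\equiv\max_{|k|\le\kappa}|\hat e(k)|
 \lesssim2^{-V/Q}+(C\kappa)^p .
\end{equation}
The last term is negligible as $\kappa\to0$. Since $\eps$ is
arbitrary, we obtain pairs of patterns with
\begin{equation}\label{eq:Delta}
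 0<\Delta\le e^{-[\ln2-o(1)]/\rho}.
\end{equation}
Positivity holds because $\hat e$ is a nonzero analytic function.

This is the upper bound in Eq.~(\ref{eq:contrast}). For the lower
bound, take any two distinct finite configurations, and let $i$ be
the first site of the sweep at which they differ. The coefficients
$g$ of $\chi G$ then satisfy
$|\sum_jg(j)(n_{i+j}-n'_{i+j})|\ge0.09$. By Parseval's identity and
Eq.~(\ref{eq:Gbound}), the left side is
$\lesssim e^A\max_{|k|\le\kappa}|\hat e(k)|$. The claim follows from
$A=3/[2(1-4\eps)^2\rho]$.

{\bf Quantum fidelity of the two images.} Independent incoherent
emitters produce the Poisson state \cite{Tsang:2021}
\begin{equation}
 \Omega[\gamma]=e^{-N\tr\gamma}\bigoplus_{\nu\ge0}
 \frac{(N\gamma)^{\otimes\nu}}{\nu!},\quad
 \gamma=\sum_jn_j\proj{\psi_j},
\end{equation}
with the photons ordered by arrival time. We set $b=0$, since an
observer can always add background. Summing over $\nu$ gives the
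squared fidelity of two such states as $F=e^{-Nd^2}$, where
\begin{equation}
 d(\gamma,\gamma')^2=\tr\gamma+\tr\gamma'
 -2\big\|\sqrt\gamma\sqrt{\gamma'}\big\|_1 .
\end{equation}
The Bures distance $d$ is a metric, and
$d(YY^\dagger,Y'Y'^\dagger)\le\|Y-Y'\|_2$ \cite{Bhatia:2019}. For
operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and
Hilbert-Schmidt norms.

Let $B$ and $B'$ be the operators $\gamma$ of the two patterns in
Eq.~(\ref{eq:Delta}). With $e_j=n_j-n_j'$,
\begin{equation}\label{eq:HS}
 \|B-B'\|_2^2=\sum_{i,j}e_ie_j\frac{h(i-j)}{h(0)}
 =\frac{\int\tau|\hat e|^2}{\int\tau}\le\Delta^2 .
\end{equation}
To turn this into a bound on $d$, we center the block in a tile of
$L_0\times L_0$ sites and occupy all sites of $m\ZZ^2$ in the tile.
The other sites outside the block stay empty. The added atoms
contribute $\gamma_0=XX^\dagger$, where the columns of $X$ are their
states $\psi_l$. Because the pupil fits into a square of side
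$2\pi/m$, Parseval's identity gives
\begin{equation}
 \sum_{l\in m\ZZ^2}\proj{\psi_l}=c_0\openone,\qquad
 c_0=\frac{16\pi}{(m\kappa)^2}>1 .
\end{equation}
Thus $\|X\|^2\le c_0$, and $\gamma_0\psi_j/c_0\to\psi_j$ as
$L_0\to\infty$.

Replacing each $\psi_j$ in $B$ by $\gamma_0\psi_j/c_0$ changes
$\gamma_0+B$ into $X(1+\Xi)X^\dagger$, with
$\Xi=X^\dagger BX/c_0^2\ge0$. The Bures distance covered in this step
is at most $(\sum_jn_j\|\psi_j-\gamma_0\psi_j/c_0\|^2)^{1/2}$. We
choose $L_0$, depending only on $\kappa$, so that this is below
$\Delta/4$ for both patterns. The distance between the two modified
operators is at most
\begin{align}
 \big\|X\big(\sqrt{1+\Xi}-\sqrt{1+\Xi'}\big)\big\|_2
 &\le\frac{\sqrt{c_0}}2\|\Xi-\Xi'\|_2\nonumber\\
 &\le\frac{\|B-B'\|_2}{2\sqrt{c_0}} .
\end{align}
The first inequality follows by taking matrix elements between
eigenvectors of $\Xi$ and $\Xi'$, since $\sqrt{1+t}$ has slope at
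most $1/2$ for $t\ge0$. By Eq.~(\ref{eq:HS}) and the triangle
inequality, $d(\gamma_0+B,\gamma_0+B')\le\Delta$. The states $\Omega$
and $\Omega'$ emitted by the two versions of the tile therefore have
\begin{equation}\label{eq:F}
 F\ge e^{-N\Delta^2}.
\end{equation}

{\bf Lower bound on the photon number.} For $L\ge L_0$, the sample
contains $\mathcal T=\lfloor L/L_0\rfloor^2\ge M/(4L_0^2)$ disjoint
tiles. Fill each with one of its two versions, independently and with
equal probability, and leave the other sites empty. Translations act
unitarily on the pupil, so Eq.~(\ref{eq:F}) holds for every tile. We
give the observer the light of each tile separately. This can only
help, since randomly interleaving the photons of $\Omega[\gamma_1]$
and $\Omega[\gamma_2]$ produces $\Omega[\gamma_1+\gamma_2]$.

For one tile, the operator
$\Upsilon=(\Omega+\Omega'+|\Omega-\Omega'|)/4$ dominates both
$\Omega/2$ and $\Omega'/2$. The inequality
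$\|\Omega-\Omega'\|_1\le2\sqrt{1-F}$ \cite{Fuchs:1999} gives
\begin{equation}
 \tr\Upsilon\le\tfrac12\big(1+\sqrt{1-F}\big)\le1-F/4 .
\end{equation}
The tensor product of the operators $\Upsilon$ dominates each of the
$2^{\mathcal T}$ possible states multiplied by its probability. Any
joint measurement therefore identifies all tiles with probability at
most $(1-F/4)^{\mathcal T}\le e^{-\mathcal TF/4}$. If this is at
least $1-\delta$ with $\delta\le1/2$, then $F\le8\delta/\mathcal T$.
Together with Eq.~(\ref{eq:F}), this yields
\begin{equation}
 N\ge\Delta^{-2}\ln\frac{M}{32L_0^2\,\delta}.
\end{equation}
By Eq.~(\ref{eq:Delta}), this is Eq.~(\ref{eq:lower}) with
$K_-=\Delta^{-2}$ and $M_0=32L_0^2$.

Suppose finally that the sites are occupied independently, with a
common probability strictly between 0 and 1. This describes the
parities of a homogeneous Mott insulator at zero tunneling and $T>0$.
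The integer $\hat e(0)$ has modulus at most $\Delta<1$ and hence
vanishes. The two versions of a tile thus contain the same number of
atoms and are equally likely. Let $\pi_0>0$ be the probability that a
tile shows one of them. We tell the observer which tiles do so, and
reveal all sites outside these tiles. Averaging the bound above over
the number of such tiles gives a success probability of at most
$(1-\pi_0F/4)^{\mathcal T}$. Equation~(\ref{eq:lower}) follows with
$M_0$ replaced by $M_0/\pi_0$.

\end{document}
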